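\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Products of Tate motives without the K\"unneth spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\QQ{\overline{\Q}}
\def\A{\mathcal{A}}
\def\eff{\mathrm{eff}}
\def\alg{\mathrm{alg}}
\def\arrow{\rightarrow}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

In Voevodsky's category $DM(k;R)$ of motives over a field $k$ with
coefficients in a ring $R$, the {\it mixed Tate motives} are the objects
built from the Tate motives $R(i)$ by shifts, cones and direct sums.
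Totaro discovered that they need not be closed under products. His main
theorem says that if
$$P=\prod_{m=1}^{\infty}R(0)$$
is mixed Tate, then every smooth projective $k$-variety has finitely
generated Chow groups with coefficients in $R$ \cite[Theorem 4.1]{T}.
Over $\C$ with rational coefficients, any elliptic curve violates that
conclusion. This note gives a short proof of the theorem, for all fields
and all commutative rings (Theorem \ref{main}). Projectivity turns out
to be unnecessary.

I know of two earlier arguments, both in \cite{T}. The first uses
dualizability to identify $P\otimes M(Y)$ with $\prod M(Y)$, and then
examines a corner of the Dugger--Isaksen K\"unneth spectral sequence
\cite{DI}. The second gives only the failure of closure under products,
without naming a product. It combines a duality theorem of Balmer,
Dell'Ambrogio, and Sanders \cite{BDS} with a finiteness theorem whose
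proof cuts an iterated extension of infinite direct sums down to finite
ones.

The proof here needs no spectral sequence, tensor product of motives, or
duality. A sequence of codimension-$d$ cycles on $Y$ is the same as one
map $M(Y)(-d)[-2d]\arrow P$. If $P$ is mixed Tate, this map factors
through a {\it finite} sum of motives $R(i)[2i]$, and so all the cycles
are combinations of finitely many. The factorization is Lemma
\ref{factor}, proved in a few lines from long exact sequences.

That lemma is a form of cellular approximation, and I claim no originality
for it. Close relatives occur in the theory of weight structures of
Bondarko and Pauksztello; see \cite[Theorem 4.5.2, Proposition
8.1.1]{Bondarko}, \cite[section 1]{Bondarkodim} and \cite{Pauk}.
The sequence of cones in its proof is the standard one from Brown
representability \cite{Neeman}. Such sequences also underlie the K\"unneth
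spectral sequence, and Totaro uses one in \cite[Theorem 3.1]{T}. Testing
finite generation on sequences of cycles is his idea as well. The
simplification comes from applying the factorization directly to the map
that classifies the cycles.

The same lemma yields several results that have separate proofs in
\cite{T}. With the help of duals, it shows that mixed Tate schemes have
finitely generated Chow groups, and it rules out a three-fold right
adjoint to the inclusion of mixed Tate motives without using \cite{BDS}
(Theorem \ref{scheme}). It also gives the two theorems on effective
motives and motives of dimension $\leq 0$ for which \cite{T} relies on
work of Ayoub, Ayoub--Barbieri-Viale, and Suslin (Corollary \ref{d0cor}).
The result on dimension $\leq 0$ with rational coefficients is thereby
extended from $\C$ to all algebraically closed fields of characteristic
zero.

Lastly, we settle the case of number fields, which \cite{T} leaves open.
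In fact $\prod_{m=1}^\infty\Q(0)$ can be mixed Tate only if $k$ is
algebraic over a finite field (Corollary \ref{allfields}).

\section{Notation}
\label{notation}

Throughout, $k$ is a field and $R$ is a commutative ring. Varieties are
integral, and $CH^d(Y;R)$ means $CH^d(Y)\otimes_{\Z}R$. We abbreviate
$N(i)[2i]$ to $N\tw{i}$. An object $M$ is {\it compact} if $\Hom(M,-)$
commutes with direct sums. For a set $\A$ of objects, $\Loc(\A)$ is the
smallest strictly full triangulated subcategory that contains $\A$ and is
closed under direct sums. Thus the category of mixed Tate motives is
$$DMT(k;R)=\Loc\{R\tw{i}:i\in\Z\}.$$
Results in \cite{T} are numbered as in the arXiv version.

The main theorem uses only two foundational facts about motives.

\begin{itemize}
\item[(A)] $DM(k;R)$ is an $R$-linear triangulated category with all
direct sums and products. The Tate twist is an autoequivalence, and the
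motive $M(Y)$ of a smooth variety is compact
\cite[section 11.1]{CD}, \cite[Proposition 8.4.6]{Neemanbook}.

\item[(B)] For $Y$ smooth, $\Hom(M(Y),R(i)[j])$ is the higher Chow group
$CH^i(Y,2i-j;R)$. In particular,
$$\Hom(M(Y)\tw{-d},R\tw{i}[n])=
\begin{cases}
CH^{d+i}(Y;R) & \text{if } n=0,\\
0 & \text{if } n>0.
\end{cases}$$
See \cite[Theorem 19.1]{MVW} and \cite{Vcancel}, and
\cite[section 2]{HKO} for the passage to imperfect fields.
\end{itemize}

\section{A lemma on triangulated categories}

A sequence $P_0\arrow P_1\arrow\cdots$ has a {\it homotopy colimit} $E$,
the cone of $1-\text{shift}$ on $\bigoplus P_n$. The long exact sequence
of this cone gives $\Hom(K,E)=\varinjlim\Hom(K,P_n)$ for compact $K$
\cite[Lemma 2.8]{Neeman}.

\begin{lemma}
\label{factor}
In a triangulated category with direct sums, let $\A$ be a set of compact
objects, $M$ a compact object, and $P$ any object. Assume that
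$$\Hom(A,B[n])=\Hom(A,P[n])=\Hom(M,B[n])=0$$
for all $A,B\in\A$ and $n>0$. If a map $a\colon M\arrow P$ factors
through an object of $\Loc(\A)$, then it factors through a finite direct
sum of objects of $\A$.
\end{lemma}

\begin{proof}
Starting from $P_0=P$, form exact triangles
$$F_n\arrow P_n\arrow P_{n+1}\arrow F_n[1],$$
where $F_n$ is a direct sum with one copy of $A[n]$ for each $A\in\A$ and
each map $A[n]\arrow P_n$. Then $\Hom(A[j],P_n)=0$ for $A\in\A$ and $j<n$.
Indeed, this is assumed for $n=0$. If it holds for $n$, then for $j\leq n$
the map $\Hom(A[j],F_n)\arrow\Hom(A[j],P_n)$ is onto, while
$\Hom(A[j],F_n[1])=0$ by compactness of $A$ and our assumption. So it
holds for $n+1$.

It follows that the homotopy colimit $E$ of the $P_n$ receives no nonzero
map from any $A[j]$, and hence none from any object of $\Loc(\A)$. So $a$
becomes zero in $\Hom(M,E)=\varinjlim\Hom(M,P_n)$. For $n\geq 1$ we have
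$\Hom(M,F_n)=0$, which makes $\Hom(M,P_n)\arrow\Hom(M,P_{n+1})$ injective.
Therefore $a$ is already zero in $\Hom(M,P_1)$, and it lifts to $F_0$.
Since $M$ is compact, the lift factors through finitely many summands.
\end{proof}

\section{The product of infinitely many Tate motives}

From now on $P=\prod_{m=1}^{\infty}R(0)$, the product in $DM(k;R)$.
For $Y$ projective, the following is \cite[Theorem 4.1]{T}. (The
statement there says ``abelian group'', but finite generation over $R$ is
what is meant and proved.)

\begin{theorem}
\label{main}
If $P$ is mixed Tate, then $CH^d(Y;R)$ is a finitely generated $R$-module
for each smooth $k$-variety $Y$ and each integer $d$.
\end{theorem}

\begin{proof}
Put $M=M(Y)\tw{-d}$, so that $\Hom(M,R(0))=CH^d(Y;R)$. Any sequence
$a_1,a_2,\ldots$ in this module defines a map $a\colon M\arrow P$.
By (A) and (B) for $Y$ and for $\Spec k$, Lemma \ref{factor} applies with
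$\A=\{R\tw{i}:i\in\Z\}$. So $a$ factors through a finite sum $F$ of motives
$R\tw{i}$, and every $a_m$ lies in the image of
$$\Hom(F,R(0))\arrow\Hom(M,R(0)).$$
The module on the left is finitely generated, because
$\Hom(R\tw{i},R(0))$ is $R$ or $0$.

Thus every sequence in $CH^d(Y;R)$ lies in a finitely generated submodule.
For $R$ noetherian, this excludes a sequence in which each term is outside
the span of the earlier ones, and we are done. For general $R$, apply the
next lemma.
\end{proof}

The lemma is needed only for non-noetherian coefficients. The argument in
\cite{T} requires the same step and leaves it implicit.

\begin{lemma}
\label{countable}
Let $V=G\otimes_{\Z}R$ for an abelian group $G$. If every countable subset
of $V$ lies in a finitely generated submodule, then $V$ is finitely
generated.
\end{lemma}

\begin{proof}
For each prime field $K$, the $(R\otimes K)$-module $V\otimes K$ is free
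and inherits the hypothesis, so it is finitely generated. There are only
countably many prime fields. Hence one finitely generated submodule
$W\subset V$ generates every $V\otimes K$, which means that the group
$V/W$ is torsion and divisible. Given $x\in V/W$, choose $x_n$ with
$nx_n=x$ for all $n\geq 1$. The $x_n$ lie in a finitely generated submodule
of $V/W$, which is killed by some integer $N>0$. So $x=Nx_N=0$, and $V=W$.
\end{proof}

Totaro's examples now follow from the same geometric input that he uses
\cite[Corollaries 4.2, 4.3, Theorem 4.4]{T}.

\begin{corollary}
\label{examples}
In each of the following cases, $P$ is not mixed Tate and the inclusion
$DMT(k;R)\arrow DM(k;R)$ has no left adjoint:

(1) $R=\Z$ and $k$ is algebraically closed;

(2) $R=\Q$ and $k$ is algebraically closed, but not algebraic over a
finite field;

(3) $R=\F_p$, and either $k=\C$, or $p\equiv 1\pmod 3$ and $k$ is
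algebraically closed of characteristic zero.
\end{corollary}

\begin{proof}
For an elliptic curve $Y$, the subgroup $Y(k)$ of $CH^1(Y)$ has infinite
torsion in case (1), and infinite rank in case (2) \cite{FJ}. In case (3)
there is a smooth projective 3-fold $Y$ with $CH^2(Y)/p$ infinite. Over
$\C$, take a very general principally polarized abelian 3-fold
\cite{Tinfinite}. For $p\equiv 1\pmod 3$, take the cube of the Fermat cubic
curve over $\QQ$ \cite[Theorem 0.2]{Schoen}; by specialization, its group
$CH^2/p$ injects into that over $k$. By Theorem \ref{main}, $P$ is not
mixed Tate.

If the inclusion had a left adjoint $g$, each projection $P\arrow R(0)$
would factor through the unit $P\arrow gP$. Then $P$ would be a direct
summand of $gP$. But a triangulated subcategory closed under direct sums
is closed under summands \cite[Proposition 1.6.8]{Neemanbook}.
\end{proof}

For later use, we record the properties of $M$ that entered the proof of
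Theorem \ref{main}. That proof gives the following statement without
change.

\begin{theorem}
\label{variant}
Let $M$ be a compact motive with $\Hom(M,R\tw{i}[n])=0$ for all $i$ and all
$n>0$, and with $\Hom(M,R(0))\cong G\otimes_{\Z}R$ for an abelian group $G$.
If every map $M\arrow P$ factors through a mixed Tate motive, then the
$R$-module $G\otimes_{\Z}R$ is finitely generated.
\end{theorem}

\section{Mixed Tate schemes and right adjoints}

The remaining sections are further applications of Lemma \ref{factor}.
They use two more standard facts; see \cite{Vtri}, \cite[section 11]{CD}
and \cite[section 5]{Tmotive}. Write $N^\vee$ for the dual of a (strongly)
dualizable motive $N$. Dualizable motives are compact.

\begin{itemize}
\item[(C)] For a smooth projective variety $X$, the motive $M(X)$ is
dualizable, with dual $M(X)\tw{-\dim X}$. Maps between motives of the form
$M(X)\tw{i}$ are Chow correspondences, composed in the usual way.

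\item[(D)] Let $X$ be a separated $k$-scheme of finite type. Assume that
$X$ is smooth and projective, or that the exponential characteristic of
$k$ is invertible in $R$. Then the compactly supported motive $M^c(X)$ is
dualizable, and $\Hom(R\tw{d},M^c(X)[n])$ is $CH_d(X;R)$ for $n=0$ and
zero for $n>0$.
\end{itemize}

For a set $\A$ of compact motives, Brown representability provides two
successive right adjoints $f^*\dashv f_*\dashv f^{(1)}$ to the inclusion
$f^*$ of $\Loc(\A)$ \cite[Theorems 4.1 and 5.1]{Neeman}.
A {\it three-fold right adjoint} of $f^*$ is a right adjoint of $f^{(1)}$.
If there is one, then $f^{(1)}$ preserves direct sums, and the formula
$\Hom(f_*N,-)=\Hom(N,f^{(1)}(-))$ shows that $f_*$ preserves compact
objects.

\begin{lemma}
\label{dual}
Let $\A$ be a set of dualizable motives that includes $R(0)$. If $N$ is
dualizable and $f_*N$ is compact in $\Loc(\A)$, then every map
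$N^\vee\arrow P$ factors through an object of $\Loc\{A^\vee:A\in\A\}$.
\end{lemma}

\begin{proof}
A compact object of $\Loc(\A)$ is obtained from $\A$ by finitely many
shifts, cones and summands \cite[Theorem 2.1]{Neeman}. So $f_*N$ is
dualizable, with dual in $\Loc\{A^\vee:A\in\A\}$. Every map $R(0)\arrow N$
factors through the counit $f_*N\arrow N$. Dually, every map
$N^\vee\arrow R(0)$ factors through $N^\vee\arrow(f_*N)^\vee$. Apply this to
each component of a map $N^\vee\arrow P$.
\end{proof}

The next result contains \cite[Theorems 3.1 and 3.3]{T}. Here $f^*$ is the
inclusion of $DMT(k;R)$.

\begin{theorem}
\label{scheme}
Let $X$ be as in (D). If $f_*M^c(X)$ is compact, for example if $M^c(X)$
is mixed Tate, then $CH_*(X;R)$ is a finitely generated $R$-module.
Consequently, $f^*$ has no three-fold right adjoint in any of the cases of
Corollary \ref{examples}.
\end{theorem}

\begin{proof}
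Let $N=M^c(X)\tw{-d}$. Twisting preserves $DMT(k;R)$, so it commutes with
$f_*$, and $f_*N$ is compact. By Lemma \ref{dual}, every map
$N^\vee\arrow P$ factors through a mixed Tate motive. By (D), the group
$$\Hom(N^\vee,R\tw{i}[n])=\Hom(R\tw{d-i},M^c(X)[n])$$
is zero for $n>0$, and is $CH_d(X;R)$ for $i=n=0$. Now apply Theorem
\ref{variant} to $M=N^\vee$. A three-fold right adjoint would make
$f_*M^c(Y)$ compact for the varieties $Y$ in the proof of Corollary
\ref{examples}, whose Chow groups are not finitely generated.
\end{proof}

\section{Effective motives and motives of dimension at most zero}

With $X$ running over the smooth projective $k$-varieties, put
$$DM_{\eff}(k;R)=\Loc\{M(X)\},\qquad
D_0(k;R)=\Loc\{M(X)\tw{-b}:b\geq\dim X\}.$$
The idea that Griffiths groups obstruct adjoints for these categories is
due to Ayoub \cite[Appendix]{Huber} and Ayoub--Barbieri-Viale
\cite[section 2.5]{AB}; compare \cite[section 4]{KS} for pure motives.
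Lemma \ref{factor} produces the obstruction directly. Write
$CH^d(Y)/\alg$ for cycles modulo algebraic equivalence.

\begin{theorem}
\label{d0}
Let $k$ be algebraically closed. Suppose that $P$ lies in $D_0(k;R)$, or
that the right adjoint to the inclusion of $DM_{\eff}(k;R)$ preserves
compact objects. Then $(CH^d(Y)/\alg)\otimes R$ is a finitely generated
$R$-module for all smooth projective varieties $Y$ and all $d$.
\end{theorem}

\begin{proof}
Let $M=M(Y)\tw{-d}$, and let $a\colon M\arrow P$ classify a sequence
$(a_m)$ in $CH^d(Y;R)$. Under either hypothesis, $a$ factors through an
object of $D_0(k;R)$; for the second, use Lemma \ref{dual} and (C).
By (B) and (C), $\Hom(M(X)\tw{i},M(X')\tw{i'}[n])=0$ for $n>0$ and
$X,X'$ smooth projective. So Lemma \ref{factor} factors $a$ through a
finite sum $\bigoplus_t M(X_t)\tw{-b_t}$ with $b_t\geq\dim X_t$. Thus all
the $a_m$ lie in the image of one map
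$$\bigoplus_t CH^{b_t}(X_t;R)\arrow CH^d(Y;R)$$
given by correspondences. Correspondences respect algebraic equivalence,
and $CH^{b_t}(X_t)/\alg$ is $\Z$ or $0$. So every sequence in
$(CH^d(Y)/\alg)\otimes R$ lies in a finitely generated submodule, and
Lemma \ref{countable} applies.
\end{proof}

This recovers and extends \cite[Theorems 6.1 and 7.1]{T}.

\begin{corollary}
\label{d0cor}
Let $R=\Q$ with $k$ algebraically closed of characteristic zero, or let
$(k,R)$ be as in Corollary \ref{examples}(3). Then $P$ is not in
$D_0(k;R)$, and the inclusion of $D_0(k;R)$ has no left adjoint. Also, the
right adjoint to the inclusion of $DM_{\eff}(k;R)$ does not preserve
compact objects, so that inclusion has no three-fold right adjoint.
\end{corollary}

\begin{proof}
We check that the conclusion of Theorem \ref{d0} fails. There is a smooth
projective 3-fold over $\QQ$ for which $CH^2/\alg$ has infinite rank
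\cite{SchoenG}, and this persists over $k$ by specialization. For
$R=\F_p$, the algebraically trivial classes form a divisible group, so
$(CH^2(Y)/\alg)\otimes\F_p=CH^2(Y)/p$, and we can use the 3-folds from
Corollary \ref{examples}. A left adjoint would force $P$ into $D_0(k;R)$,
by the last paragraph of the proof of that corollary.
\end{proof}

\section{Mixed Tate motives over number fields}

Over a number field, Chow groups are conjectured to be finitely generated,
so Theorem \ref{main} should give no obstruction. Theorem \ref{variant}
lets us use units in place of cycles.

\begin{theorem}
\label{units}
Suppose that $P$ is mixed Tate, or that the inclusion of $DMT(k;R)$ has a
three-fold right adjoint. Then $(L^*/k^*)\otimes R$ is a finitely generated
$R$-module for every finite separable extension field $L$ of $k$.
\end{theorem}

\begin{proof}
Define a dualizable motive $N$ by an exact triangle
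$N\arrow M(\Spec L)\arrow R(0)\arrow N[1]$. In motivic cohomology, we get
exact sequences
$$H^j(k,R(i))\arrow H^j(L,R(i))\arrow H^j(N,R(i))
\arrow H^{j+1}(k,R(i))\arrow\cdots.$$
For any field $K$, the group $H^j(K,R(i))$ vanishes for $j>i$, is
independent of $K$ for $i\leq 0$, and equals $K^*\otimes R$ for $i=j=1$
\cite[Lectures 3 and 4]{MVW}. Hence $H^j(N,R(i))=0$ if $i\leq 0$ or $j>i$,
and $H^1(N,R(1))=(L^*/k^*)\otimes R$. For $M=N(-1)[-1]$, the group
$$\Hom(M,R\tw{i}[n])=H^{2i+n+1}(N,R(i+1))$$
is therefore zero for $n>0$, and is $(L^*/k^*)\otimes R$ for $i=n=0$.
Every map $M\arrow P$ factors through a mixed Tate motive, trivially under
the first hypothesis and by Lemma \ref{dual} under the second. Apply
Theorem \ref{variant}.
\end{proof}

\begin{corollary}
\label{allfields}
In each of the following cases, $P$ is not mixed Tate, and the inclusion
of $DMT(k;R)$ has neither a left adjoint nor a three-fold right adjoint:

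(1) $R\neq 0$ and $k$ is an infinite finitely generated field, such as a
number field;

(2) $R=\Q$ and $k$ is not algebraic over a finite field.
\end{corollary}

\begin{proof}
As before, a left adjoint would make $P$ mixed Tate.

(1) Let $L\neq k$ be any finite separable extension. By Theorem
\ref{units}, it is enough to map $L^*/k^*$ onto $\Z^r$ for every $r$.
Write $k$ as a finite separable extension of $K$, where $K$ is $\Q$ or a
rational function field $K_0(t)$. Infinitely many primes of $\Z$ or
$K_0[t]$ split completely in the Galois closure of $L/K$. (Let $h$ be the
minimal polynomial of an integral generator of that closure. By Euclid's
argument, infinitely many primes divide values of $h$, and those not
dividing the discriminant split completely.) Over each of $r$ such primes,
choose two distinct normalized valuations $w,w'$ of $L$ that agree on $k$.
By weak approximation, the $r$ functions $w-w'$ map $L^*/k^*$ onto $\Z^r$.

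(2) Suppose that $k$ has a separable extension $L=k(\alpha)\neq k$ of
finite degree. Let $k_0\subset k$ be an infinite finitely generated subfield
containing the coefficients of the minimal polynomial of $\alpha$. Then
$k_0(\alpha)\cap k=k_0$. So $L^*/k^*$ contains $k_0(\alpha)^*/k_0^*$, which
has infinite rank by the proof of (1), and Theorem \ref{units} applies.
Otherwise $\overline{k}/k$ is purely inseparable. For an elliptic curve $Y$
over $k$, the space $\Pic(Y)\otimes\Q=\Pic(Y_{\overline{k}})\otimes\Q$ then
has infinite dimension \cite{FJ}, and Theorems \ref{main} and \ref{scheme}
apply.
\end{proof}

For $k$ algebraic over a finite field, Totaro showed that the
Tate--Beilinson conjecture makes $DMT(k;\Q)$ closed under products
\cite[Theorem 8.1]{T}. Granting that conjecture, part (2) is best possible.

\end{document}
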